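\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\dst}{dstab}
\DeclareMathOperator{\sdst}{sdstab}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\alb{\boldsymbol{\alpha}}
\def\btb{\boldsymbol{\beta}}
\def\gmb{\boldsymbol{\gamma}}
\def\e{\mathbf e}
\def\x{\mathbf x}

\begin{document}

\title{Depth stability of cover ideals via truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{13C15, 13D02, 05E40, 05C70.}
\keywords{Cover ideal, Symbolic power, Depth function, Ordered matching}

\begin{abstract}
Binh, Hang, Hien and Trung bounded the stability index of the symbolic depth function of a cover ideal by $\sdst(J(G))\leqslant(\ell(G)+1)/2$, where $\ell(G)$ is defined by alternating paths of ordered matchings in the graph $G$. We give a short elementary proof, which determines the limit of the depth function at the same time. It uses only basic properties of free resolutions, applied to the intersections of $J(G)^{(n)}$ with principal monomial ideals.
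\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $K$ and write $R=K[x_1,\ldots,x_r]$. For a homogeneous ideal $I$, the sequence $\depth R/I^n$ is eventually constant by Brodmann's theorem \cite{B}. When $I$ is a square-free monomial ideal, so is the sequence $\depth R/I^{(n)}$ (see \cite{HKTT}). The least positive integers from which these sequences are constant are the {\it stability indices} $\dst(I)$ and $\sdst(I)$.

This paper concerns the {\it cover ideal} $J(G)=\bigcap_{uv\in E(G)}(x_u,x_v)$ of a simple graph $G$ on $V=\{1,\ldots,r\}$. Following Constantinescu and Varbaro \cite{CV}, call a matching $M=\{u_1v_1,\ldots,u_sv_s\}$ of $G$ {\it ordered} if
\begin{enumerate}
\item no two of $u_1,\ldots,u_s$ are adjacent, and
\item $u_i$ is not adjacent to $v_j$ when $i>j$.
\end{enumerate}
The largest size of an ordered matching is denoted by $\nu_0(G)$. A path, which may repeat vertices and edges, is {\it $M$-alternating} if exactly one of any two consecutive edges belongs to $M$. Write $\ell(M)$ for the largest length of such a path, and $\ell(G)$ for the least value of $\ell(M)$ over the ordered matchings of size $\nu_0(G)$.

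Our aim is a simple proof of the main theorem of Binh, Hang, Hien and Trung \cite{BHHT}.

\medskip

\noindent{\bf Theorem 1.} (see Theorem \ref{main}) {\it Every graph $G$ with at least one edge satisfies $\sdst(J(G))\leqslant(\ell(G)+1)/2$.}

\medskip

Two inequalities are needed. The first is $\depth R/J(G)^{(n)}\geqslant r-\nu_0(G)-1$ for all $n$. In \cite{BHHT} it is taken from Hoa, Kimura, Terai and Trung \cite{HKTT}. In \cite{SF2,SY} it is obtained by combining \cite[Proposition 2.4]{V}, which expresses the least depth through the dimension of the symbolic fiber cone, with the computation of that dimension in \cite[Theorem 2.8]{CV}.

The second is the reverse inequality for $n$ in the stable range. It is proved in \cite{BHHT} with Takayama's formula for local cohomology and Alexander duality. The shortest earlier argument known to us is that of Hang, Tam and Vu \cite[Theorem 1.3]{HTV}. It rests on a theorem of Dung, Hang and Vu (see \cite[Theorem 2.7]{HTV}), derived from Hochster's depth formula, which gives the depth in terms of the regularity of the edge ideals of certain subgraphs of $G$.

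We use none of these results. Both inequalities are read off from the {\it truncations} $J(G)^{(n)}\cap(\x^{\alb})$. Every truncation has projective dimension at most $\nu_0(G)$, by an induction with a single exact sequence (Lemma \ref{all}). One truncation is isomorphic to a product of $\nu_0(G)$ ideals $(x_u,x_v)$ in disjoint pairs of variables (Lemma \ref{one}). Since truncating cannot increase the projective dimension, the theorem follows. In particular, we need no local cohomology, regularity, duality, polarization or fiber cones, nor the monotonicity of the depth function.

Two ideas are borrowed. The exponent vector in Lemma \ref{one} is that of \cite[Lemma 2.4 and Theorem 2.5]{BHHT}, and we define and check it essentially as in \cite[Lemma 2.10]{HTV}. Induction by removing the neighborhood of a vertex was used by Seyed Fakhari for the depth of $J(G)$ \cite[Theorem 2.4]{SF1} and for the Stanley depth of $J(G)^{(n)}$ \cite[Theorem 3.5]{SF2}. The latter proof is the closest precedent for Lemma \ref{all}. It passes from $J(G)^{(n)}$ to $J(G)^{(n-2)}$ along a chain of colon ideals, with an auxiliary estimate over a smaller ring at each link. Treating all truncations at once, and always splitting at a vertex of least exponent, reduces the argument to one step in which neither $n$ nor the ring changes.

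The cases of equality in \cite[Theorem 2]{BHHT} form a separate result, which is not treated here.

\section{Preliminary}

This section fixes notation and proves three easy known facts. For free resolutions we refer to \cite{BH,MS}. Vectors in $\Z^r$ are compared coordinatewise, and $\e_1,\ldots,\e_r$ are the unit vectors. For $\alb\in\N^r$ put $\x^{\alb}=x_1^{\alpha_1}\cdots x_r^{\alpha_r}$ and $|\alb|=\alpha_1+\cdots+\alpha_r$.

\subsection{Depth and projective dimension}

We write $\pd I$ for the projective dimension of an ideal $I$ as an $R$-module. If $I$ is nonzero, proper and homogeneous, the Auslander--Buchsbaum formula reads
\begin{equation}\label{AB}
\depth R/I=r-1-\pd I.
\end{equation}

The next lemma is a form of the inequality $\depth R/(I:\x^{\alb})\geqslant\depth R/I$ (see \cite{R}).

\begin{lem}\label{truncation}
If $I$ is a nonzero monomial ideal and $\alb\in\N^r$, then $\pd\,(I\cap(\x^{\alb}))\leqslant\pd I$.
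\end{lem}

\begin{proof}
In a minimal $\Z^r$-graded free resolution of $I$, keep only the components of degree $\geqslant\alb$. Exactness is checked degree by degree, so the result is a resolution of $I\cap(\x^{\alb})$. It is free, because each summand $R(-\btb)$ becomes $R(-\gmb)$ with $\gamma_i=\max\{\alpha_i,\beta_i\}$.
\end{proof}

\begin{lem}\label{product}
If $u_1,v_1,\ldots,u_s,v_s\in V$ are distinct, then $\pd\prod_{i=1}^s(x_{u_i},x_{v_i})=s$.
\end{lem}

\begin{proof}
The product is the tensor product over $K$ of the $s$ ideals $(x_{u_i},x_{v_i})\subset K[x_{u_i},x_{v_i}]$ and the polynomial ring in the remaining variables. Each of these ideals has a minimal free resolution of length one. Tensoring them over $K$ gives a minimal free resolution of length $s$.
\end{proof}

\subsection{Graphs}

All graphs are simple and have vertex set $V$. Isolated vertices are allowed, and a graph without edges has $\nu_0=0$. The following is \cite[Lemma 2.1]{SF1}.

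\begin{lem}\label{deletion}
Let $uv$ be an edge of $G$, and let $H$ be obtained from $G$ by deleting every edge that contains a neighbor of $u$. Then $\nu_0(H)+1\leqslant\nu_0(G)$.
\end{lem}

\begin{proof}
Let $\{u_1v_1,\ldots,u_tv_t\}$ be an ordered matching of $H$. It avoids $u$ and its neighbors, as these are isolated in $H$. Hence $G$ and $H$ have the same edges among its vertices, and $u$ is adjacent to none of these vertices. Setting $u_{t+1}=u$ and $v_{t+1}=v$ therefore gives an ordered matching of $G$.
\end{proof}

For a nonempty ordered matching $M=\{u_1v_1,\ldots,u_sv_s\}$, call a step of a path an {\it $M$-step} if it runs along an edge of $M$. Let $k(M)$ be the largest number of $M$-steps in an $M$-alternating path.

This number is finite. Indeed, after a step $v_i\to u_i$, conditions (1) and (2) force the next $M$-step to be $v_j\to u_j$ with $j>i$. So there are at most $s$ steps of the form $v_i\to u_i$ and, by reversing the path, at most $s$ of the form $u_i\to v_i$. Since no two $M$-steps are consecutive, we have
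\begin{equation}\label{k-ell}
k(M)\leqslant(\ell(M)+1)/2.
\end{equation}

\subsection{Cover Ideals}

Fix $n\geqslant1$, and say that $\btb\in\N^r$ {\it covers} an edge $uv$ if $\beta_u+\beta_v\geqslant n$. The symbolic power
$$J(G)^{(n)}=\bigcap_{uv\in E(G)}(x_u,x_v)^n,$$
understood to be $R$ if $G$ has no edges, contains $\x^{\btb}$ exactly when $\btb$ covers every edge of $G$. For $\alb\in\N^r$ we consider the truncation
$$J_{\alb}(G)=J(G)^{(n)}\cap(\x^{\alb}).$$
Its monomials are the $\x^{\btb}$ such that $\btb\geqslant\alb$ and $\btb$ covers every edge of $G$. In particular, $J_{\mathbf 0}(G)=J(G)^{(n)}$.

\section{Upper bounds}

We first bound the projective dimension of the truncations.

\begin{lem}\label{all}
For every graph $G$ and every $\alb\in\{0,\ldots,n\}^r$, we have $\pd J_{\alb}(G)\leqslant\nu_0(G)$.
\end{lem}

\begin{proof}
We use descending induction on $|\alb|$, for all graphs at once. If $\alb$ covers every edge, as it does when $|\alb|=rn$, then $J_{\alb}(G)=(\x^{\alb})$ is free.

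Otherwise, among all ends of edges not covered by $\alb$, choose $u$ with $\alpha_u$ least, and let $uv$ be an edge not covered by $\alb$. Let $N$ be the set of neighbors of $u$ in $G$, and let $H$ be obtained from $G$ by deleting the edges that meet $N$. Define $\gmb\geqslant\alb$ by
$$\gamma_w=\max\{\alpha_w,\,n-\alpha_u\}\ \text{ for } w\in N,\qquad \gamma_w=\alpha_w\ \text{ for } w\notin N.$$
Then $\gmb$ covers every deleted edge $ww'$, where $w\in N$. Indeed, either $\alb$ already covers it, or $\alpha_{w'}\geqslant\alpha_u$ by the choice of $u$, and then $\gamma_w+\gamma_{w'}\geqslant(n-\alpha_u)+\alpha_u=n$. We may therefore put
$$I=J_{\alb+\e_u}(G)\quad\text{and}\quad L=J_{\gmb}(G)=J_{\gmb}(H).$$
Both ideals lie in $J_{\alb}(G)$, and we claim that
$$I+L=J_{\alb}(G)\quad\text{and}\quad I\cap L=x_uL.$$
For the first equality, let $\x^{\btb}\in J_{\alb}(G)$. If $\beta_u>\alpha_u$, then $\x^{\btb}\in I$. If $\beta_u=\alpha_u$, then $\btb\geqslant\gmb$ because $\btb$ covers the edges at $u$, so $\x^{\btb}\in L$. For the second, $I\cap L$ is spanned by the $\x^{\btb}\in L$ with $\beta_u>\alpha_u=\gamma_u$. These are the monomials of $x_uL$, because $L=J_{\gmb}(H)$ and $u$ is isolated in $H$.

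The claim gives an exact sequence
$$0\longrightarrow x_uL\longrightarrow I\oplus L\longrightarrow J_{\alb}(G)\longrightarrow0,$$
in which $x_uL\cong L$. Since $\alpha_u+\alpha_v<n$, we have $\alpha_u<n$ and $\gamma_v>\alpha_v$. Thus $\alb+\e_u$ and $\gmb$ lie in $\{0,\ldots,n\}^r$ and have larger sum than $\alb$. The induction hypothesis and Lemma \ref{deletion} now yield
$$\pd J_{\alb}(G)\leqslant\max\{\pd I,\,\pd L+1\}\leqslant\max\{\nu_0(G),\,\nu_0(H)+1\}=\nu_0(G),$$
which completes the induction.
\end{proof}

Next, the exponent vector of \cite{BHHT,HTV} gives a truncation that can be written down explicitly.

\begin{lem}\label{one}
Let $M=\{u_1v_1,\ldots,u_sv_s\}$ be a nonempty ordered matching of $G$, and let $n\geqslant k(M)$. Then there is $\alb\in\N^r$ such that
$$J_{\alb}(G)=\x^{\alb}\prod_{i=1}^s(x_{u_i},x_{v_i}).$$
\end{lem}

\begin{proof}
Among the $M$-alternating paths that begin with $v_i\to u_i$, let $p_i$ be one with the most $M$-steps, say $k_i$ of them. Then $1\leqslant k_i\leqslant n$. Define $\alb\in\N^r$ by
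$$\alpha_{u_i}=k_i-1,\qquad\alpha_{v_i}=n-k_i,\qquad\alpha_w=n\ \text{ for all other } w.$$
We check that $\alb$ covers every edge outside $M$. This is clear if the edge has an unmatched end. As there are no edges $u_iu_j$, two cases remain.

\smallskip

{\it Case 1}: the edge is $u_iv_j$ with $i\ne j$. The path $v_i\to u_i\to v_j$ followed by $p_j$ is alternating, so $k_i\geqslant k_j+1$. Hence $\alpha_{u_i}+\alpha_{v_j}=n+k_i-k_j-1\geqslant n$.

\smallskip

{\it Case 2}: the edge is $v_iv_j$. The reverse of $p_i$, followed by $v_i\to v_j$ and then by $p_j$, is alternating, so $k_i+k_j\leqslant n$. Hence $\alpha_{v_i}+\alpha_{v_j}=2n-k_i-k_j\geqslant n$.

\smallskip

On the edges of $M$ we have $\alpha_{u_i}+\alpha_{v_i}=n-1$. So for $\btb\in\N^r$, the vector $\alb+\btb$ covers every edge of $G$ if and only if $\beta_{u_i}+\beta_{v_i}\geqslant1$ for all $i$. This is the stated equality.
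\end{proof}

Theorem 1 follows by comparing the two lemmas.

\begin{thm}\label{main}
Let $G$ be a graph with at least one edge, and let $M$ be an ordered matching of size $\nu_0(G)$. Then
$$\depth R/J(G)^{(n)}=r-\nu_0(G)-1\quad\text{for all } n\geqslant k(M).$$
In particular, $\sdst(J(G))\leqslant(\ell(G)+1)/2$.
\end{thm}

\begin{proof}
Let $n\geqslant k(M)$ and take $\alb$ from Lemma \ref{one}. Lemmas \ref{product}, \ref{truncation} and \ref{all}, the last applied to the zero vector, give in turn
$$\nu_0(G)=\pd J_{\alb}(G)\leqslant\pd J(G)^{(n)}\leqslant\nu_0(G).$$
The depth formula follows from \eqref{AB}, and hence $\sdst(J(G))\leqslant k(M)$. Finally, choose $M$ with $\ell(M)=\ell(G)$ and apply \eqref{k-ell}.
\end{proof}

By \cite[Theorem 5.1]{HHT}, the ordinary and symbolic powers of the cover ideal of a bipartite graph coincide. As in \cite{BHHT}, this transfers the bound to ordinary powers.

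\begin{cor}
Every bipartite graph $G$ with at least one edge satisfies $\dst(J(G))\leqslant(\ell(G)+1)/2$.
\end{cor}

We end by illustrating the proof in a case where the bound is attained.

\begin{exam}
Let $G$ be the path with edges $\{1,2\},\{2,3\},\{3,4\}$. Its only matching of size two is ordered, with $(v_1,u_1,v_2,u_2)=(1,2,3,4)$. Here $\nu_0(G)=2$, $\ell(G)=3$, $k_1=2$ and $k_2=1$. For $n\geqslant2$, Lemma \ref{one} gives $\alb=(n-2,1,n-1,0)$ and
$$J_{\alb}(G)=\x^{\alb}(x_1,x_2)(x_3,x_4),$$
so $\depth R/J(G)^{(n)}=1$. On the other hand, $J(G)$ is the sum of $x_3(x_1,x_2)$ and $(x_2x_4)$, whose intersection $(x_2x_3x_4)$ is principal. Thus $\pd J(G)=1$ and $\depth R/J(G)=2$. Therefore $\sdst(J(G))=2=(\ell(G)+1)/2$.
\end{exam}

\end{document}
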